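\documentclass{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theoremm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\diff}{\operatorname{Diff}^1_\omega(M)}
\newcommand{\diam}{\operatorname{diam}}

\title[Generic area-preserving diffeomorphisms are cw-expansive]{$C^1$-generic area-preserving surface diffeomorphisms are continuum-wise expansive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a $C^1$-generic area-preserving diffeomorphism of any closed orientable surface is continuum-wise expansive. In fact, the forward or the backward iterates of every non-trivial continuum converge to the whole surface. As a consequence, every proper compact invariant set is totally disconnected.
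\end{abstract}

\maketitle

\section{Introduction}

Expansiveness is closely tied to hyperbolicity. Ma\~n\'e \cite{Ma} showed that robustly expansive diffeomorphisms are quasi-Anosov. Hiraide \cite{Hi} and Lewowicz \cite{Lw} showed that expansive surface homeomorphisms are conjugate to Anosov or pseudo-Anosov maps. Kato's \emph{continuum-wise expansiveness} \cite{Ka1} asks only that every non-trivial continuum reach a definite diameter at some time, and it is natural to ask how much hyperbolicity this still forces.

Sakai \cite{Sa} proved that robustly cw-expansive diffeomorphisms are quasi-Anosov, and Lee \cite{Le} proved that $C^1$-generic cw-expansive diffeomorphisms satisfy Axiom A. Recently Artigue, Carvalho and Cueto \cite{ACC} showed that generic cw-expansive surface diffeomorphisms need not be Anosov. They found an open set of diffeomorphisms of the genus two surface in which the generic map is cw-expansive and not expansive. These maps satisfy Axiom A, and the continua that have to be destroyed are arcs of tangency in a wandering region.

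We study the same question for area-preserving maps, which have no wandering region. Here a generic map that is not Anosov is far from hyperbolic. Its elliptic periodic points are dense \cite{Ne}, and its Lyapunov exponents vanish almost everywhere \cite{Bo}. A small perturbation turns an elliptic point into a disc of periodic points, so cw-expansiveness fails for a dense set of non-Anosov maps. On the other hand, invariant circles can be destroyed in the $C^1$ topology \cite{Ta}, and generic maps are transitive \cite{BC}. Those results concern invariant sets that separate, whereas cw-expansiveness concerns all continua. Our main result shows that it holds generically on every surface and in every isotopy class.

Throughout, $M$ is a closed connected surface with an area form $\omega$, and $\diff$ is the space of $C^1$ diffeomorphisms preserving $\omega$.

\begin{theoremm}\label{thm:main}
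There is a residual set $\mathcal R\subset\diff$ such that, for every $f\in\mathcal R$ and every non-trivial continuum $K\subset M$, the sets $f^n(K)$ converge to $M$ in the Hausdorff metric as $n\to+\infty$ or as $n\to-\infty$.
\end{theoremm}

This is the property that Kato \cite{Ka2} calls continuum-wise \emph{full} expansiveness. It has the following consequences. Item (2) follows from classical results and is included for contrast.

\begin{theoremm}\label{thm:cor}
A generic $f\in\diff$ has the following properties.
\begin{enumerate}
\item It is cw-expansive, and every $0<c<\diam M$ is a cw-expansivity constant.
\item It is expansive only if it is Anosov.
\item Every compact invariant set other than $M$ is totally disconnected.
\item Every non-constant semiconjugacy from $f$ to a homeomorphism of a compact metric space has totally disconnected fibers.
\end{enumerate}
\end{theoremm}

So, on every orientable surface other than the torus, the phenomenon found locally in \cite{ACC} is residual in the whole area-preserving space. It occurs there together with dense elliptic points and zero metric entropy. In particular, Lee's theorem has no area-preserving analogue. (We recall such an analogue being claimed for symplectic maps, but have not been able to check that source.)

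Theorem \ref{thm:main} fails without the invariant area, because of sinks. It fails in the $C^\infty$ topology, because of KAM circles. It also fails for volume-preserving maps in dimension three, where periodic center circles can persist. We do not know whether generic symplectomorphisms of higher dimension are cw-expansive.

The proof adds sawtooth shears of a tiny wavelength $\delta$ to a given map. At scale $\delta$ the new map is uniformly hyperbolic with folds, so short curves grow. The shears have to be switched off near finitely many curves, and there the hyperbolicity is lost. The main difficulty is to carry a growing curve across these places. We do so with an auxiliary perturbation that bends curves in a way which the later steps cannot undo.

Several ingredients are adapted from earlier work. Spreading a perturbation along an orbit goes back to Pugh and Ma\~n\'e (see \cite{Bo}), and covering all orbits by towers is used in \cite{BC}. Hyperbolicity from piecewise linear shears appears in \cite{Wo}, and the competition between expansion and cutting is familiar from billiards \cite{CM}. Saddles are obtained by the Conley--Moser argument \cite{Mo}.

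\section{$C^1$-generic area-preserving surface diffeomorphisms}

In this section we give the definitions, recall the generic properties we need, and deduce Theorem \ref{thm:cor} from Theorem \ref{thm:main}. We fix a Riemannian metric with area form $\omega$. A \emph{continuum} is a non-empty compact connected set. It is \emph{non-trivial} if it has more than one point. A \emph{saddle} is a hyperbolic periodic point.

\begin{definition}[Cw-expansiveness]
A homeomorphism $f$ is \emph{cw-expansive} with constant $c>0$ if every non-trivial continuum $K$ satisfies $\diam f^n(K)>c$ for some $n\in\Z$.
\end{definition}

\begin{definition}[Caught continua]
A continuum $K$ is \emph{caught forward} by $f$ if there are a saddle $p=f^m(p)$, an integer $n_0$ and continua $C_k\subset f^{n_0+km}(K)$ that converge, as $k\to+\infty$, to an arc of $W^u(p)$ having $p$ in its interior. It is \emph{caught backward} if it is caught forward by $f^{-1}$.
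\end{definition}

\begin{theorem}\label{thm:known}
There is a residual set $\mathcal G\subset\diff$ such that every $f\in\mathcal G$ satisfies:
\begin{enumerate}
\item the homoclinic class of every saddle is $M$ \cite{BC,ABC};
\item $f$ is topologically mixing \cite{AC};
\item $f$ is Anosov or has an elliptic periodic point whose eigenvalues are not roots of unity \cite{Ne,Ro}.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:caught}
If $f\in\mathcal G$ and $K$ is caught forward, then $f^n(K)\to M$ as $n\to+\infty$. The same holds backward.
\end{lemma}

\begin{proof}
By (1), finitely many iterates of $X=\overline{W^u(p)}$ cover $M$, so $X$ has non-empty interior. It is invariant under $f^m$, which is transitive by (2). Hence $X=M$. The set $\liminf_k f^{n_0+km}(K)$ is closed, is $f^m$-invariant, and contains a neighborhood of $p$ in $W^u(p)$. It is therefore $M$, so $f^{n_0+km}(K)\to M$. Now apply $f,\dots,f^{m-1}$.
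\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cor}]
Take $f\in\mathcal R\cap\mathcal G$. Items (1) and (3) are immediate from Theorem \ref{thm:main}. If a semiconjugacy $\pi$ is constant on a non-trivial continuum $K$, then it is constant on each $f^n(K)$, and hence on $M$. This gives (4).

By \cite{Hi,Lw}, each periodic point of an expansive surface homeomorphism has negative fixed point index for some iterate. The elliptic point in Theorem \ref{thm:known}(3) has index $1$ for every iterate that fixes it. This gives (2).
\end{proof}

\section{Generic cw-expansiveness}

The rest of the paper proves the following proposition.

\begin{proposition}\label{prop:dense}
For every $\eta>0$ there is an open and dense set $\mathcal O_\eta\subset\diff$ such that, for $g\in\mathcal O_\eta$, every continuum of diameter at least $\eta$ is caught forward or backward.
\end{proposition}

Fix $\eta>0$, a map $f_0\in\diff$ and a small $\theta>0$. We will find a non-empty open set of maps with this property at distance $O(\theta)$ from $f_0$. Put
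$$\Lambda=\theta^{-4},\qquad L=\Lambda^6,\qquad \ell_0=\Lambda^{-3},\qquad h_0=\theta/1000,$$
and fix an integer $N\ge\Lambda^{11}$.

\subsection{Construction of the base map}

Towers of height $N$ do not exist near periodic points of small period. We first make all such points look like linear saddles, at the price of temporary singularities.

\begin{lemma}\label{lem:base}
There is a bi-Lipschitz area-preserving homeomorphism $f$ of $M$ with the following properties.
\begin{enumerate}
\item The set $F$ of points of period at most $N$ is finite, $f$ is a smooth diffeomorphism of $M\setminus F$, and $f$ has countably many periodic points.
\item There is a neighborhood $B$ of $F$ such that $B\setminus F$ carries area-preserving local coordinates $(x,y)$, defined up to sign and tending to $0$ at $F$. Their flat metric is comparable to the Riemannian one. In these coordinates $f(x,y)=\pm(\mu x,y/\mu)$, where $\mu>1$ depends only on the orbit in $F$.
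\item For every $\rho>0$ there is a smooth $f^\rho\in\diff$ that is $\theta$-close to $f_0$ and equals $f$ outside the $\rho$-neighborhood of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{Ze,Ro} we may assume that $f_0$ is smooth and that all its periodic points are non-degenerate for every iterate. Let $F$ be its set of points of period at most $N$. Perturbations that preserve these orbits and are small in the Lipschitz sense create no other such points. By cutting off generating functions, we make the return map linear near each point of $F$. This is enough at a saddle.

At an elliptic point we arrange that the return map is a rotation of finite order $q>N$ in area-preserving polar coordinates $(r,\vartheta)$. Put
$$x+iy=\sqrt{2/q}\;r\,e^{iq\vartheta/2}.$$
These coordinates preserve area, and the rotation acts on them by $\pm1$. The function $xy=q^{-1}r^2\sin q\vartheta$ is single-valued and has bounded second derivatives. Compose with the time-one map of a small multiple of $xy$, cut off outside a small disc. For the right sign of this multiple, the return map becomes diagonal with expanding $x$-direction. Transporting the coordinates along the orbit and rescaling them diagonally gives (2).

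If we also cut off this Hamiltonian near $r=0$, its second derivatives remain small, uniformly in the radius of the cutoff. This gives (3). Finally, every other periodic orbit leaves a fixed small neighborhood of $F$. The transversality argument of \cite{Ro}, applied outside that neighborhood, makes those orbits non-degenerate and hence countable.
\end{proof}

Choose an open neighborhood $B_0$ of $F$ whose closure lies in $B\cap f^{-1}(B)$. Fix a large integer $T>N+1$, to be specified below in terms of $f$, $N$ and $\Lambda$. Cover $M\setminus B_0$ by very small open discs $D_1,\dots,D_m$, each round in some chart. We require that each $\overline{D_i}$ be disjoint from $F$ and from its own first $N$ iterates. Let $\Gamma$ be the union of the boundary circles.

\begin{lemma}\label{lem:position}
After a small change of the discs, every orbit of $f$ meets $\Gamma$ at most twice.
\end{lemma}

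\begin{proof}
Write each circle as $|z|^2+a\cdot z+b=0$, so that there are $3m$ parameters. For almost all parameters, $\Gamma$ avoids the countably many periodic points. Fix $0<k<l$ and consider the equations saying that three distinct points $x,f^k(x),f^l(x)$ lie on prescribed circles. Distinct points of a circle are not collinear, so these equations have rank three in the parameters. Their solutions form a manifold of dimension $2+3m-3<3m$, whose projection to the parameter space has measure zero.
\end{proof}

Put $U_0=\emptyset$ and
$$U_i=U_{i-1}\cup\Big(D_i\setminus\bigcup_{|k|\le N}f^k(U_{i-1})\Big),\qquad U=U_m.$$
Two visits of an orbit to $U$ are more than $N$ steps apart. A point that is more than $N$ steps away from every visit lies in $B_0$. The time interval between consecutive visits, which may be infinite, is called a \emph{gap}.

\subsection{Blocks and junctions}

Let $\phi$ be the $2$-periodic function with $\phi(t)=|t|-\frac12$ on $[-1,1]$. A \emph{shear} of a Euclidean plane is a map
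\begin{equation}\label{eq:shear}
z\mapsto z+a\,\phi(\omega(z,v)+b)\,v .
\end{equation}
Its \emph{folds} are the lines $\omega(z,v)+b\in\Z$, which are parallel to $v$. Its \emph{branches} are the linear maps $z\mapsto z\pm a\,\omega(z,v)v$.

An \emph{instruction} at a point of $M$ is a pair $(a,\zeta)$, where $a>0$ and $\zeta$ is a smooth function near the point. It stands for the shears \eqref{eq:shear} of the tangent plane with $\omega(\cdot,v)=d\zeta$.

We now cut orbits into \emph{blocks} at times called \emph{junctions}, and place instructions along them. Every visit to $U$ is a junction. Each block will have a line $E^s$ at its entrance and a line $E^u$ at its exit. Each choice below is made once, at a sample point, for each combination of the discs containing the nearby visits and the lengths of the nearby short gaps. The discs are taken so small that the stated estimates hold at all points with that combination.

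\emph{Short gaps.} Consider a gap of length $n<3T$, and let $A_k$ be the derivative of $f^k$ at its initial sample point. There are three cases.
\begin{itemize}
\item[(a)] If $\|A_n\|\ge2\Lambda$, the gap is one block.
\item[(b)] If $\|A_n\|<2\Lambda$ and $\|A_k\|\ge4\Lambda^2$ for some $k<n$, we put a junction at such a time $k$. Both resulting blocks have derivative of norm at least $2\Lambda$.
\item[(c)] Otherwise the gap is one block, and $\|Df^k\|\le5\Lambda^2$ for $k\le n$ on the initial disc. Choose a function $\zeta$ on that disc with $|d\zeta|$ close to $1$. At times $k=1,\dots,N$ place the instruction $(L/N,\zeta\circ f^{-k})$.
\end{itemize}
In cases (a) and (b), $E^s$ is the most contracted line of the block and $E^u$ is the image of its most expanded line. In case (c), the derivative of $f$ and the $N$ shears, taken with matching phases, compose to $Df^n$ preceded by a single shear with coefficient $L$. We put $E^s=\ker d\zeta$ and $E^u=Df^n(E^s)$.

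\emph{Long gaps.} In a gap of length at least $3T$, the junctions are the time $T$ steps after its start, the time $T$ steps before its end, and all times at least $2T$ steps from both ends. From any of these one can pass to a later junction in between $T$ and $2T$ steps, and likewise to an earlier one. We use such passages as blocks. They carry no instructions.

The junctions inside a long gap lie in $B_0$. At these junctions we use the flat metric, with $E^u$ horizontal and $E^s$ vertical. A block between two of them is called \emph{flat}, and its derivative is $\pm\operatorname{diag}(\mu^k,\mu^{-k})$ with $k\ge T$. The derivative of the first or last block of the gap is such a matrix, with $k=T-N-1$, composed with a matrix that is bounded independently of $T$. We define the remaining line of that block by keeping only the $\mu^k$ entry of the diagonal factor, which leaves a map of rank one.

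By a \emph{branch} of a block we mean its derivative, combined in case (c) with a branch of the shear. If $T$ is large, every block satisfies the following.
\begin{itemize}
\item[(B)] Each branch $A$ has determinant one and satisfies $\|A-\beta\Pi\|\le\beta/\Lambda$, where $\beta\ge\Lambda$ and $\Pi$ has norm one, kernel $E^s$ and image $E^u$. The folds, if any, are parallel to $E^s$ at the entrance and to $E^u$ at the exit, and are more than $10\ell_0$ apart at both ends.
\end{itemize}
In case (c) this holds because $\beta\ge L/(10\Lambda^2)$ and $\|A-\beta\Pi\|\le5\Lambda^2$. In the other cases it follows from the singular value decomposition or from the diagonal form.

\emph{Junctions.} At a junction we have the line $E^u$ of the preceding block and the line $E^s$ of the next one. If their angle at the sample point is at least $2\theta$, we place no instruction. This includes all junctions inside long gaps. Otherwise we place an instruction with $a=5\theta$ and with $v$ close to a unit vector perpendicular to $E^u$. Its branches turn $E^u$ by approximately $\pm5\theta$. Taking the branch to be the identity when there is no instruction, we obtain the following.
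\begin{itemize}
\item[(J)] Each branch $J$ is within $6\theta$ of the identity, and the angles $\angle(JE^u,E^s)$ and $\angle(E^u,J^{-1}E^s)$ are at least $\theta$. The folds, if any, make angles at least $1$ with both lines and are more than $10\ell_0$ apart.
\end{itemize}

Properties (B) and (J) are symmetric under time reversal, because the inverse of a matrix of determinant one is its adjugate. Each point has at most one instruction, and every instruction satisfies $a|d\zeta|^2\le6\theta$.

There is $T^*$ such that all these data at a point are determined by which discs contain its iterates $f^k$, $|k|\le T^*$. The combinatorial data and the instructions are therefore locally constant outside the compact set
$$\widehat\Gamma=\bigcup_{|k|\le T^*}f^k(\Gamma)\subset M\setminus F .$$
Only finitely many functions $\zeta$ occur, and each is smooth near the closure of the set where it is used.

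\subsection{The perturbations}

Take $w_j\to0$ and smooth functions $\chi_j,\chi_j'\colon M\to[0,1]$ as follows. The function $\chi_j$ vanishes within distance $w_j$ of $\widehat\Gamma$ and equals $1$ beyond distance $2w_j$. The function $\chi'_j$ equals $1$ within distance $3w_j$ and vanishes beyond distance $4w_j$. Choose $\delta_j>0$ with
$$\delta_j\big(\|\chi_j\|_{C^2}+\|\chi'_j\|_{C^2}+w_j^{-1}\big)\to0 .$$

Let $\phi_j$ be mollifications of $\phi$ at scales tending to zero, and let $\widetilde\phi_j$ be their periodic primitives. Let $S_j$ be the time-one map of the Hamiltonian
$$\chi_j\,a\,\delta_j^2\,\widetilde\phi_j(\zeta/\delta_j),$$
where $(a,\zeta)$ is the instruction at the point. The Hamiltonian is zero where there is no instruction.

We need a second profile. Let $\psi_0$ be $2$-periodic with mean zero, smooth outside $2\Z$, and equal to $t_+^{3/2}$ near $0$. Here $t_+=\max\{t,0\}$. Let $\{r_k\}$ be a dense sequence of distinct points of $\R/2\Z$, and put
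$$\psi(t)=\sum_k c_k\psi_0(t-r_k),$$
where $c_k>0$ and $\sum c_k$ is very small. Since $\psi_0'$ is $\frac12$-H\"older, dominated convergence gives, at every $t$,
\begin{equation}\label{eq:psi}
\psi(t+s)=\psi(t)+\psi'(t)s+c(t)\,s_+^{3/2}+o(|s|^{3/2}).
\end{equation}
Here $c(r_k)=c_k$, and $c(t)=0$ at all other points.

Define $\widetilde\psi_j$ from $\psi$ as we defined $\widetilde\phi_j$ from $\phi$. Fix an embedding $(\xi_1,\dots,\xi_d)$ of $M$ in $\R^d$. Let $P_j$ be the composition of the time-one maps of the Hamiltonians $\chi'_j\delta_j^2\widetilde\psi_j(\xi_i/\delta_j)$, $i=1,\dots,d$. Put
$$\Psi_j=P_j\circ S_j\circ P_j,\qquad \rho_j=\delta_j/j,$$
$$\mathcal V_j=\{\Psi_j\circ f':\ f'\in\diff,\ d_{C^1}(f',f^{\rho_j})<\rho_j\}.$$
The Hessian of the Hamiltonian of $S_j$ is at most $6\theta+o(1)$, and those of $P_j$ are as small as we wish. So, for large $j$, the set $\mathcal V_j$ is open and lies at distance $O(\theta)$ from $f_0$. From now on, ``for large $j$'' means uniformly over all $g=\Psi_j\circ f'\in\mathcal V_j$.

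\emph{Blow-ups.} Let $x_j\to x\notin F$, and use the coordinates $z\mapsto\exp_{f^n(x_j)}(\delta_jz)$ along the $f$-orbit of $x_j$. Pass to a subsequence on which the finite data, the values of the cutoffs and the phases converge at every time $n$. Then $f'$ converges in $C^1$ to $Df$, and $\Psi_j$ converges to a map $P\circ S\circ P$ of the following form.
\begin{itemize}
\item $S$ is the identity or a shear \eqref{eq:shear} with coefficient $\tau a$, where $\tau\in[0,1]$ is the limit of $\chi_j$.
\item $P$ is a composition of maps
\begin{equation}\label{eq:bend}
z\mapsto z+\tau'\,\psi(\omega(z,v_i)+b_i)\,v_i,\qquad i=1,\dots,d,
\end{equation}
where the $v_i$ span the plane and $\tau'\in[0,1]$ is the limit of $\chi_j'$.
\end{itemize}
The convergence is uniform on compact sets, and it is $C^1$ away from the folds. Indeed, the rescaled cutoffs tend to constants, and $\zeta/\delta_j$ and $\xi_i/\delta_j$ tend to affine functions modulo $2$. So the rescaled vector fields converge in the stated sense, and each limit field preserves the corresponding affine function.

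If $\tau'=0$, then $f^n(x_j)$ is eventually at distance at least $3w_j$ from $\widehat\Gamma$. In that case $P$ is the identity and the instruction is carried out in full.

Call a point \emph{clean} if it is at distance at least $5w_j$ from $\widehat\Gamma$. Over a bounded time, $g$-orbits stay within $O(\delta_j)=o(w_j)$ of $f$-orbits. Errors of this size in the definition of clean are harmless, since the cutoffs are constant beyond $4w_j$. Lemma \ref{lem:position} and compactness give the following, with $W_0=2T^*+1$.
\begin{itemize}
\item[(G)] For every $W$ and all large $j$, the unclean times of any orbit segment of length $W$ are contained in two intervals of length $W_0$.
\end{itemize}

\subsection{Growth lemmas}

We state the lemmas for forward time. It is convenient to stop just before $\Psi_j$ is applied, that is, to iterate the map $\tilde g=f'\circ\Psi_j$, which is smoothly conjugate to $g$. For backward time we iterate $g^{-1}=f'^{-1}\circ\Psi_j^{-1}$, exchange $E^s$ with $E^u$, and replace $\psi$ by $-\psi$. The proofs are the same.

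Lengths are measured in units of $\delta_j$, in exponential coordinates or, inside long gaps, in flat coordinates.

\begin{definition}[Boxes and coverings]
A \emph{box of type $(\ell,h)$} is a rectangle of length $\ell$ and width $h\ell$, together with the cone of vectors having slope at most $h$ with respect to its axis. Its short sides are its \emph{ends}. A box in flat coordinates must avoid $F$. A box at a clean junction is \emph{admissible} if $\ell\le\ell_0$, $h\le h_0$, and its axis makes an angle at most $\theta/10$ with $E^u$. A continuum \emph{crosses} a box if it lies in the box and meets both ends.

A box $R$ \emph{covers} a box $R'$ if there are $n>0$ and a subrectangle $R^*\subset R$ of full width such that:
\begin{enumerate}
\item $\tilde g^n(R^*)$ lies in the interior of the strip obtained by prolonging $R'$, and the ends of $R^*$ are mapped beyond opposite ends of $R'$;
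\item on $R^*$, the derivative $D\tilde g^n$ sends the cone of $R$ strictly into that of $R'$ and at least doubles the length of its vectors.
\end{enumerate}
\end{definition}

A continuum joining the ends of a rectangle contains a continuum crossing any given subrectangle of full width. So if $C$ crosses $R$ and $R$ covers $R'$, then a subcontinuum of $\tilde g^n(C)$ crosses $R'$.

\begin{lemma}\label{lem:clean}
Let $\nu>0$. For large $j$, let $R$ be an admissible box of type $(\ell,h)$ with $\ell,h\ge\nu$, whose orbit is clean at times $0,\dots,3T$. For each $h'\in[h/2,h_0]$, the box $R$ covers an admissible box of type $(\min\{2\ell,\ell_0\},h')$ at the next junction. It also covers all nearby boxes, with a tolerance depending only on $\nu$.
\end{lemma}

\begin{proof}
By compactness it is enough to check this, with room to spare, for the blow-up. In a flat block we declare the line $x=0$ to be a fold (in backward time, the line $y=0$). Away from that line the orbit stays away from $F$, and the rescaled map converges in $C^1$ to the diagonal map. So flat blocks can be treated like the others.

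Let $e$ be a unit vector along the axis of $R$. By (J), at most one fold of the junction meets $R$, and it does so at a large angle. A subrectangle of length $\ell/3$ avoids it and is mapped by a single branch $J$. The vector $Je$ makes an angle at least $0.8\,\theta$ with $E^s$.

By (B), at most one fold of the block meets the image. Since $h\le\theta/1000$, it does so over less than a hundredth of the length. Hence there is a subrectangle $R^*$ of length $\ell/9$ that avoids both folds, with a margin bounded below in terms of $\theta\ell$. On $R^*$ the blow-up is affine, with linear part $AJ$.

Put $\lambda=|AJe|$. By (B), we have $\lambda\ge\beta\theta/2\ge\theta^{-3}/2$ and $\|AJ\|\le4\lambda/\theta$, and $AJe$ makes an angle less than $\theta/100$ with the new line $E^u$. The image of $R^*$ is a parallelogram of length $\lambda\ell/9$. Its width is $h\ell/\lambda$, since area is preserved, and its ends are slanted over at most $4\lambda h\ell/\theta\le\lambda\ell/250$. Vectors of the cone are expanded by at least $\lambda/2$, and their images have slope at most $2h/\lambda^2$. The box of the required type, centered in this parallelogram and with axis $AJe$, is therefore covered with room to spare.
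\end{proof}

The next lemma is the central step. It carries a box across a stretch of time where the shears have been switched off.

\begin{lemma}\label{lem:cross}
For every $W$ there are $h,\ell'>0$ and $W'>W$ such that the following holds for large $j$. Let $R$ be an admissible box of type $(\ell_0,h'')$ with $h''\le h$. Suppose that its orbit is unclean at some time in $[0,W]$ and clean at all times in $[W,W']$. Then $R$ covers an admissible box of type $(\ell,h_0)$, with $\ell\ge\ell'$, at a junction in $[W,W']$.
\end{lemma}

\begin{proof}
Suppose not. Take counterexamples with $h,\ell'\to0$ and $W',j\to\infty$, and pass to a blow-up. The limit point is not in $F$, because one of its iterates is in $\widehat\Gamma$. The boxes converge to a segment $I$, and from time $W$ on the blow-up follows the instructions.

It is enough to find a point in the interior of $I$ and a junction after time $W$ such that:
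\begin{itemize}
\item[(i)] the point avoids all folds up to that junction;
\item[(ii)] the derivative expands the direction of $I$ by more than $3$ and sends it to within $\theta/20$ of $E^u$.
\end{itemize}
Indeed, a short subsegment around this point then has an almost straight image. By $C^1$ convergence, the boxes far along our sequence cover admissible boxes of a fixed length at a fixed time, which is a contradiction.

If $\tau'=0$ at all times up to $W$, the computation in Lemma \ref{lem:clean}, applied repeatedly, gives such a point. So assume that $\tau'>0$ at some time, and consider the first such time. Until then the instructions are followed, so $I$ is transverse to the folds. After shrinking $I$, it avoids these folds and is still a straight segment when the first non-trivial map $P$ is applied.

\smallskip
\emph{Step 1: from then on, the image of $I$ contains no straight segment.} Consider one-sided germs of curves of the form
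$$\gamma(t_0+t)=\gamma(t_0)+t\,u+t^{3/2}w+o(t^{3/2}),\qquad t\downarrow0,\quad u\ne0,$$
and put $\kappa=\omega(u,w)$. Each map of the blow-up preserves this form and does not decrease $\kappa$. We check this for the three kinds of map.

An affine map of determinant one preserves $\kappa$.

A shear \eqref{eq:shear} acts on the germ by a single branch, unless $\gamma(t_0)$ lies on a fold and $u$ is parallel to $v$. In that case it fixes $u$ and adds a multiple of $v$ to $w$. So $\kappa$ is preserved in both cases.

For a map \eqref{eq:bend}, let $D$ be its derivative at $\gamma(t_0)$. By \eqref{eq:psi}, the new pair of vectors is
$$\big(Du,\ Dw+\tau'c\,\omega(u,v_i)_+^{3/2}\,v_i\big),$$
where $c\ge0$ is the value in \eqref{eq:psi} at $\omega(\gamma(t_0),v_i)+b_i$. We have $\det D=1$ and $\omega(Du,v_i)=\omega(u,v_i)$. Hence $\kappa$ increases by
$$\tau'c\,\omega(u,v_i)_+^{5/2}\ge0 .$$

Now let $u$ be the direction of the straight segment to which the first non-trivial $P$ is applied. Let $i$ be the first index with $\omega(u,v_i)\neq0$. The earlier factors of $P$ only translate the segment. Orient it so that $\omega(u,v_i)>0$. Since the $r_k$ are dense, the $i$-th factor makes $\kappa$ positive at a dense set of parameters $t_0$. It remains positive there at all later stages, and a germ with $\kappa>0$ is not straight. This proves Step 1.

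In particular, no later image of a subsegment of $I$ lies in a fold. So, for any finite time, the points of $I$ that avoid all folds form an open and dense set. Fix a junction $n_1\ge W$. At that junction the image of some subsegment of $I$ is a regular $C^1$ curve which is not straight. Its tangent lines therefore fill an interval of directions.

\smallskip
\emph{Step 2: almost every direction at time $n_1$ eventually becomes unstable.} Call a line at time $n_1$ \emph{$k$-slow} if, for some choice of branches in the next $k$ junctions and blocks, its image makes an angle at least $\theta/20$ with the final line $E^u$.

Take a line making an angle at least $\theta/20$ with $E^u$, and pull it back through one block and one junction. By (B) and (J), its vectors are expanded by at least $\Lambda\theta/100$, and it ends at an angle at least $\theta/2$ from the preceding $E^u$. A map of determinant one that expands vectors by a factor $\lambda$ contracts nearby angles by $\lambda^{-2}$. There are at most $4^k$ choices of branches. So the $k$-slow lines form a closed set of measure at most
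$$\pi\,4^k\,(100/\Lambda\theta)^{2k},$$
which tends to zero.

\smallskip
By Step 2, there are $k$ and a compact subsegment of $I$ whose tangent lines at time $n_1$ are not $k$-slow. After $k$ blocks these lines are within $\theta/20$ of $E^u$, whichever branches occur. By (B) and (J) they remain so at later junctions and are expanded exponentially. Thus (ii) holds at a sufficiently late junction. By Step 1, this subsegment contains a point satisfying (i) up to that junction.
\end{proof}

\begin{lemma}\label{lem:chain}
There is $h_*\in(0,h_0]$ such that the following holds for large $j$. Call an admissible box of type $(\ell_0,h_*)$ \emph{mature}. Then every mature box starts a finite chain of coverings that ends in a mature box, and whose last covering is given by Lemma \ref{lem:clean}.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:cross} with $W_1=W_0+6T$, and let $h_1\le h_0$ be the resulting width. Lemma \ref{lem:clean} doubles lengths and halves the width parameter at each clean block. So there is $V_1>W_1$ such that a box which makes this crossing returns to type $(\ell_0,h_1)$ by time $V_1$, provided the times in $[W_1,V_1]$ are clean.

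Apply Lemma \ref{lem:cross} again with $W_2=V_1+W_1+6T$, and call the resulting width $h_*\le h_1$. Choose $V_2>W_2$ so large that, after either kind of crossing, clean steps restore a mature box by time $V_2$.

Start with a mature box at time $0$. If the times in $[0,3T]$ are clean, use Lemma \ref{lem:clean}. Otherwise, by (G), the unclean times in $[0,3V_2]$ lie in $[0,3T+W_0]$ and possibly in one further interval $I'$ of length $W_0$. There are three cases.
\begin{itemize}
\item If $I'$ is absent or does not meet $[0,V_2]$, make one crossing of length $W_1$.
\item If $I'\subset[0,W_2]$, make one crossing of length $W_2$.
\item Otherwise $I'$ begins between $V_1+6T$ and $V_2$. Make a crossing of length $W_1$ and return to type $(\ell_0,h_1)$. Advance by Lemma \ref{lem:clean} to a junction at most $3T$ steps before $I'$, and make a second crossing of length $W_1$.
\end{itemize}
In each case enough clean times follow to restore a mature box.
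\end{proof}

\subsection{Density of cw-expansivity}

We now show that every large continuum enters a chain of coverings, and that every closed chain produces a saddle.

\begin{lemma}\label{lem:start}
For large $j$, every continuum $K$ of diameter at least $\eta$ has an iterate containing a continuum that crosses a mature box, either in forward or in backward time.
\end{lemma}

\begin{proof}
Choose $x\in K$ at a distance from $F$ that is bounded below in terms of $\eta$. By (G), within a bounded time the orbit of $x$ reaches a junction $n$ with a prescribed long clean stretch on both sides. We take these stretches long enough for Lemma \ref{lem:clean} to turn any admissible box of type $(\ell_0,h_0)$ into a mature one. The diameter of $g^n(K)$ is bounded below independently of $j$, so it tends to infinity in units of $\delta_j$.

Use coordinates centered at $g^n(x)$, which lies just after the junction shear, with $E^s$ vertical. Put $b=h_0\ell_0/4$. Some subcontinuum of $g^n(K)$ lies in $[-b,b]\times[-\ell_0,\ell_0]$ and joins the center to the boundary.

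If it reaches the top or the bottom, it contains a continuum crossing a box of type $(\ell_0,h_0)$ with axis $E^s$. This box is admissible in backward time.

Otherwise it reaches a vertical side. The folds of the next block are vertical, and at most one meets the rectangle. So a further subcontinuum joins the vertical sides of a rectangle of base $b/3$ and height $2\ell_0$ that stays away from the folds. By (B), the blow-up of the block maps this rectangle to a parallelogram almost parallel to $E^u$. Its length is at least $\beta b/4$, its width is at most $4\ell_0/\beta$, and its ends are slanted over at most $2\beta\ell_0/\Lambda$. Since $\Lambda h_0$ is large, the image contains a continuum crossing an admissible box of type $(\ell_0,h_0)$. There is room to spare, so the same holds for large $j$.

In both cases, repeated use of Lemma \ref{lem:clean} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:saddle}
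If a chain of coverings starts and ends at the same box $R$, then every continuum crossing $R$ is caught forward by $\tilde g$.
\end{lemma}

\begin{proof}
Let $G$ be the iterate of $\tilde g$ along the chain. Call a curve \emph{horizontal} if it joins the ends of a box and is a Lipschitz graph with slopes in its cone. Each covering sends part of a horizontal curve onto a horizontal curve. Thus the points of $R$ reached by following the chain $k$ times form a strip $H_k$ between two horizontal curves, and $H_{k+1}\subset H_k$.

Take a segment in $H_k$ perpendicular to the axis, and pull it back by $G^k$. Its tangents stay outside the cones, so the resulting curve is monotone across $R$ and has length bounded independently of $k$. Cone vectors grow by at least $2^k$ under $G^k$ and area is preserved. Hence the segment has length $O(2^{-k})$.

It follows that $\gamma=\bigcap_kH_k$ is a horizontal curve. The map $G^{-1}$ contracts $\gamma$ into its interior, and so has a fixed point $p$ there. The derivative $DG(p)$ expands an invariant cone and has determinant one. So $p$ is a saddle and $\gamma\subset W^u(p)$.

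If $C$ crosses $R$, then $G^k(C)$ contains a continuum crossing $R$ inside $H_k$. These continua converge to $\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dense}]
Fix $j$ large, a map $g\in\mathcal V_j$, and a continuum $K$ of diameter at least $\eta$. By Lemma \ref{lem:start}, after reversing time if necessary, an iterate of $K$ contains a continuum crossing a mature box $R_0$. Lemma \ref{lem:chain} gives an infinite sequence of mature boxes $R_0,R_1,\dots$, each joined to the next by a chain of coverings. Each $R_i$ is crossed by a subcontinuum of an iterate of $K$.

These boxes have the same type. Those in flat coordinates stay at a definite distance from $F$, by the margin in the proof of Lemma \ref{lem:clean}. So they form a precompact family, and there are $i<k$ with $R_i$ and $R_k$ arbitrarily close. By the last assertion of Lemma \ref{lem:clean}, the chain leading to $R_k$ may end at $R_i$ instead. This closes the chain, and Lemma \ref{lem:saddle} shows that $K$ is caught.

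We have shown that every map in the open set $\mathcal V_j$ has the required property. This set lies at distance $O(\theta)$ from $f_0$, and $f_0$ and $\theta$ were arbitrary. The union of all these open sets is the desired $\mathcal O_\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The set $\mathcal R=\mathcal G\cap\bigcap_{n\ge1}\mathcal O_{1/n}$ is residual. For $f\in\mathcal R$, every non-trivial continuum is caught forward or backward, by Proposition \ref{prop:dense}. By Lemma \ref{lem:caught}, its iterates in that direction converge to $M$.
\end{proof}

\end{document}
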